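\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exchange of stabilities in magnetic and rotating convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertical magnetic field or a rotation can make the instability of a fluid layer heated from below oscillatory. For idealized stress-free walls, explicit solutions show that this does not happen if heat diffuses no faster than the magnetic field or, respectively, than momentum. We prove these criteria for physical walls, with no restriction on the field strength or the rotation rate. Without rotation, every non-decaying mode is non-oscillatory, for rigid or free walls of arbitrary thermal and electrical conductivity. This settles Chandrasekhar's conjecture. With rotation between rigid, perfectly conducting walls, convection sets in as a steady mode and the largest growing mode is real, although other modes may oscillate. The conditions on the diffusivities are sharp.
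\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}

An electrically conducting fluid fills the layer $\mathbb R^2\times(0,\ell)$, which rotates about the vertical axis with angular velocity $\Omega\ge0$. Its velocity $u$, temperature $\vartheta$ and magnetic field $B$, the last measured in velocity units, obey the Boussinesq equations
\begin{equation}\label{bous}
\begin{cases}
\partial_tu+u\cdot\nabla u+2\Omega e_3\times u+\nabla p=\nu\Delta u+g\alpha\vartheta e_3+B\cdot\nabla B,\\
\partial_t\vartheta+u\cdot\nabla\vartheta=\kappa\Delta\vartheta,\\
\partial_tB=\nabla\times(u\times B)+\eta\Delta B,\\
\nabla\cdot u=\nabla\cdot B=0 .
\end{cases}
\end{equation}
Here $g$ is gravity, $\alpha$ is the coefficient of thermal expansion, and $\nu,\kappa,\eta>0$ are the diffusivities of momentum, heat and magnetic field. The layer is heated from below and crossed by a uniform vertical field.

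When the heating is strong enough, the state of rest becomes unstable. The \emph{principle of exchange of stabilities} asserts that the first eigenvalue to reach the imaginary axis reaches it at the origin. The alternative is called \emph{overstability}. The principle is what allows one to compute the threshold of convection from a time-independent problem.

\subsection{Background}

If there is neither rotation nor field, the linearized problem is self-adjoint, and the principle is due to Pellew--Southwell \cite{PS}. The Coriolis and Lorentz forces destroy this symmetry. For stress-free walls with idealized magnetic conditions, the eigenfunctions are trigonometric. From them Thompson \cite{Th} and Chandrasekhar \cite{Ch52} found that a magnetic field cannot cause overstability if $\kappa\le\eta$, and Chandrasekhar \cite{Ch53} found that rotation cannot if $\kappa\le\nu$; see \cite[Chapters III--V]{Ch}. Both criteria are routinely applied to rigid walls, where that computation is not available. The assertion that $\kappa\le\eta$ excludes overstability for all the usual walls is known as Chandrasekhar's conjecture. This inequality holds for liquid metals.

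Gibson \cite{Gi} and Sherman--Ostrach \cite{SO} studied the magnetic question in the limit of a strong field. Banerjee et al.\ \cite{Ba} proved that the non-decaying modes are non-oscillatory, for rigid or free and insulating or perfectly conducting walls, provided $QP_m\le\pi^2$, in the notation \eqref{numbers} below. The corresponding condition for rotation is $T\le\pi^4$; see Gupta--Sood--Bhardwaj \cite{GSB}. For faster rotation between rigid walls there are the asymptotics of Niiler--Bisshopp \cite{NB} and numerical studies such as Clune--Knobloch \cite{CK}. Positivity arguments have been applied to related problems which have no restoring force; see Herron--Ali \cite{HA}. To our knowledge, the earlier rigorous criteria for rigid walls all limit the strength of the field or of the rotation. We remove that limitation.

Our method comes from a different subject. Guo--Tice \cite{GT} constructed viscous Rayleigh--Taylor modes by freezing the growth rate in the dissipative terms, minimizing the resulting energy, and then solving a scalar fixed point equation. Bian--Guo--Tice \cite{BGT} developed this into a proof that the viscous $z$-pinch has a largest growing mode, which controls every solution of the linearized system. We carry their scheme over to convection, where the monotonicity on which it rests is missing and has to be replaced.

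\section{Steady state and main results}

\subsection{The conduction state and the linearized system}

The steady state is $u=0$, $\vartheta=\vartheta_0(1-x_3/\ell)$, $B=B_0e_3$, with $\vartheta_0>0$. The Prandtl, magnetic Prandtl, Rayleigh, Chandrasekhar and Taylor numbers are
\begin{equation}\label{numbers}
P=\frac\nu\kappa,\quad P_m=\frac\nu\eta,\quad R=\frac{g\alpha\vartheta_0\ell^3}{\nu\kappa},\quad Q=\frac{B_0^2\ell^2}{\nu\eta},\quad T=\frac{4\Omega^2\ell^4}{\nu^2}.
\end{equation}
Thus $\kappa\le\eta$ means $P\ge P_m$, and $\kappa\le\nu$ means $P\ge1$. We measure length, time, velocity, and the perturbations of temperature and field in the units $\ell$, $\ell^2/\nu$, $\nu/\ell$, $P\vartheta_0$ and $P_mB_0$. With $z$ the vertical coordinate, the linearization of \eqref{bous} is
\begin{gather*}
\partial_tu+\sqrt T\,e_3\times u+\nabla p=\Delta u+R\theta e_3+Q\,\partial_zb,\qquad \nabla\cdot u=\nabla\cdot b=0,\\
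P\partial_t\theta=\Delta\theta+u_3,\qquad P_m\partial_tb=\Delta b+\partial_zu .
\end{gather*}

Consider a horizontal Fourier mode with wave vector $k\ne0$. Put $a=|k|$ and $A=-\partial_z^2+a^2$. Write $w$, $h$, $\sqrt T\zeta$ and $\sqrt Tj$ for the vertical components of $u$, $b$, $\nabla\times u$ and $\nabla\times b$. Taking curls gives the classical system
\begin{equation}\label{lin}
\begin{cases}
A\partial_tw+A^2w-Q(A_hh)'-T\zeta'=Ra^2\theta,\\
P\partial_t\theta+A_\theta\theta=w,\\
P_m\partial_th+A_hh=w',\\
\partial_t\zeta+A\zeta-Qj'=w',\\
P_m\partial_tj+Aj=\zeta'.
\end{cases}
\end{equation}
The operators $A_\theta$ and $A_h$ act as $A$ in the fluid and incorporate the walls, as described next. The unknowns $h,j$ are omitted if $Q=0$, and $\zeta,j$ are omitted if $T=0$. As in \cite{Ch}, we leave aside the components that are not driven by buoyancy. These are the horizontal averages and, if $T=0$, the vertical vorticity and current.

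\subsection{The walls}

At $z=0$ and $z=1$ we have $w=0$. A wall is \emph{rigid} if also $w'=0$ there, and \emph{free} if $w''=0$ there. Let
\[
W=\{w\in H^2(0,1)\cap H_0^1(0,1):\ w'=0\text{ at each rigid wall}\}.
\]
Heat and magnetic field may penetrate the plates that bound the fluid.

\begin{defi}\label{wall}
Let $I=(z_-,z_+)\supseteq(0,1)$ be a bounded interval. Let $c_0,c_1$ be measurable functions on $I$ that lie between two positive constants and equal $1$ on $(0,1)$. Let $\beta_\pm\in[0,\infty]$, possibly depending on $a$. A wall operator is the self-adjoint operator in $L^2(I;c_0\,dz)$ associated with the form
\[
\mathfrak a(f)=\int_Ic_1\big(|f'|^2+a^2|f|^2\big)dz+\beta_-|f(z_-)|^2+\beta_+|f(z_+)|^2,\qquad f\in H^1(I).
\]
The value $\beta_\pm=\infty$ stands for the constraint $f(z_\pm)=0$.
\end{defi}

A wall operator is positive and has compact resolvent. For $A_\theta$, the functions $c_0$ and $c_1$ are the relative heat capacity and conductivity of the plates, and $\beta_\pm$ are Biot numbers. For $A_h$ one takes $c_1=1$ and lets $c_0$ be the relative electrical conductivity, with $\beta_\pm=a$ in front of an insulator and $\beta_\pm=\infty$ in front of a perfect conductor. The plates may have zero thickness. Functions on $(0,1)$ are extended to $I$ by zero.

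We work in two settings.
\begin{itemize}
\item[(A)] $T=0$. Each wall is rigid or free, and $A_\theta$, $A_h$ are any two wall operators.
\item[(B)] $T>0$. Both walls are rigid and conduct heat and electricity perfectly, so that $w=w'=\theta=h=\zeta=j'=0$ at $z=0,1$. If $Q=0$, the electrical properties play no role.
\end{itemize}

\subsection{Weak formulation and main results}

{\bf Notations:} We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, or of $L^2(I;c_0\,dz)$ for functions on $I$. A quadratic form and its sesquilinear form are denoted by the same letter. We set
\[
\J(f)=\int_0^1\big(|f'|^2+a^2|f|^2\big)dz,\qquad d_n=n^2\pi^2+a^2,\qquad x_n=d_n-d_1=(n^2-1)\pi^2 .
\]
The coefficients of $f$ in the orthonormal basis $\{\sqrt2\sin n\pi z\}_{n\ge1}$ are $f_n$. Those in the basis $\{1\}\cup\{\sqrt2\cos n\pi z\}_{n\ge1}$ are $\hat f_n$, $n\ge0$. ``Even'' and ``odd'' refer to the reflection $z\mapsto1-z$. Every wall operator satisfies
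\begin{equation}\label{wallprop}
\mathfrak a(f)\ge\J(f)\ \text{ for all }f,\qquad \mathfrak a(f)=\J(f)\ \text{ for }f\in H_0^1(0,1).
\end{equation}

For $U=(w,\theta,h,\zeta,j)$, the energy and the dissipation are
\begin{align*}
\E(U)&=\J(w)+PRa^2\|\theta\|^2+QP_m\|A_h^{1/2}h\|^2+T\|\zeta\|^2+TQP_m\|j\|^2,\\
\G(U)&=\|Aw\|^2+Ra^2\|A_\theta^{1/2}\theta\|^2+Q\|A_hh\|^2+T\J(\zeta)+TQ\J(j).
\end{align*}
Let $\mathcal V=W\times D(A_\theta^{1/2})\times D(A_h)\times H_0^1\times H^1$ with the norm $\G^{1/2}$, and let $\mathcal H$ be its completion in the norm $\E^{1/2}$. The embedding $\mathcal V\subset\mathcal H$ is compact. Testing the equations \eqref{lin} with $\tilde w$, $Ra^2\tilde\theta$, $QA_h\tilde h$, $T\tilde\zeta$ and $TQ\tilde j$ gives
\[
\E(\partial_tU,\tilde U)+\G(U,\tilde U)+\mathcal C(U,\tilde U)=0\qquad(\tilde U\in\mathcal V),
\]
where
\begin{align*}
\mathcal C(U,\tilde U)={}&Q\big(\ip{A_hh}{\tilde w'}-\ip{w'}{A_h\tilde h}\big)+T\big(\ip{\zeta}{\tilde w'}-\ip{w'}{\tilde\zeta}\big)\\
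&+TQ\big(\ip{j}{\tilde\zeta'}-\ip{\zeta'}{\tilde j}\big)-Ra^2\big(\ip\theta{\tilde w}+\ip w{\tilde\theta}\big).
\end{align*}
The form $\mathcal C$ is bounded on $\mathcal V$, and $\re\mathcal C(U)=-2Ra^2\re\ip\theta w$ is bounded on $\mathcal H$. So $\G+\mathcal C$ is a closed sectorial form. By \cite[Chapters VI and IX]{Ka}, the system reads $\partial_tU=LU$, where $L$ has compact resolvent and generates an analytic semigroup on $\mathcal H$. An \emph{eigenvalue} will always mean an eigenvalue of $L$. Let $R_c(a)$ be the least $R>0$ for which $0$ is an eigenvalue; it exists by Lemma \ref{var}.

\begin{defi}\label{pes}
Exchange of stabilities holds at the wave number $a$ if the following two statements are true.
\begin{itemize}
\item[(i)] For $R<R_c(a)$, every eigenvalue has negative real part.
\item[(ii)] For $R\ge R_c(a)$, there is a real semisimple eigenvalue $\mu(a)\ge0$, and every other eigenvalue has real part less than $\mu(a)$. Moreover, $\mu(a)=0$ exactly when $R=R_c(a)$.
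\end{itemize}
In case (i) we put $\mu(a)=0$.
\end{defi}

\begin{thm}\label{thmA}
Consider setting (A).
\begin{itemize}
\item[1)] Let $P\ge P_m$. For all $Q\ge0$ and $R,a>0$, every eigenvalue $\sigma$ with $\re\sigma\ge0$ is real and semisimple. Exchange of stabilities holds at every wave number.
\item[2)] Let $P<P_m$. There is a wave number $a$ such that, for every large $Q$, a nonzero purely imaginary eigenvalue occurs at some $R<\inf_{a'>0}R_c(a')$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmB}
Consider setting (B).
\begin{itemize}
\item[1)] Let $P\ge1$, and let $P\ge P_m$ if $Q>0$. For all $T>0$ and $Q\ge0$, exchange of stabilities holds at every wave number.
\item[2)] Let $Q=0$ and $P<1$. For suitable $a$ and $T$, a nonzero purely imaginary eigenvalue occurs at some $R<R_c(a)$.
\item[3)] Let $Q=0$ and $1\le P<(4\pi^2+a^2)/(\pi^2+a^2)$. For every large $T$, a nonzero purely imaginary eigenvalue occurs at some $R>R_c(a)$.
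\end{itemize}
\end{thm}

\begin{thm}\label{thmC}
Assume the hypotheses of part 1) of Theorem \ref{thmA} or of Theorem \ref{thmB}. Let $k$ run through the nonzero points of a lattice in $\mathbb R^2$. Then $\Lambda=\max_k\mu(|k|)$ exists. If $U_k$ solves \eqref{lin} with $a=|k|$, then
\begin{equation}\label{growth}
\sum_k|k|^{-2}\E(U_k(t))\le Ce^{2\Lambda t}\sum_k|k|^{-2}\E(U_k(0))\qquad(t\ge0),
\end{equation}
with $C$ independent of the data. If $R<R_c(|k|)$ for all $k$, then $\Lambda$ can be replaced in \eqref{growth} by a negative number.
\end{thm}

\begin{rmk}
Part 3) of Theorem \ref{thmB} shows that part 1) cannot be strengthened to say that all non-decaying modes are real. This is in contrast with stress-free walls. The mode in part 3) has odd $w$, and it occurs below the steady threshold of the odd class. Restricted to half of the layer, it shows that exchange of stabilities at a given wave number can fail for $1\le P<4$ when one wall is rigid and the other is free.
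\end{rmk}

\begin{rmk}
In Theorem \ref{thmB}, the condition $P\ge1$ is sharp for statements about every wave number. If one first minimizes over $a$, steady onset is expected down to $P\approx0.68$; see \cite{Ch,CK}. We do not prove this. Nor do we treat insulating walls when both $T$ and $Q$ are positive.
\end{rmk}

Let us explain the proofs. Eliminating all unknowns but $w$ leads to a form $F(w;\sigma)$ that depends nonlinearly on the eigenvalue. Following \cite{GT,BGT}, we freeze $\sigma$ at a real value $s$ in the diffusive terms, compute a minimum $\lambda_1(s)$, and solve $s=-\lambda_1(s)$. In \cite{BGT} the frozen energy increases with $s$. Here it need not, because the restoring forces can weaken as $s$ grows, and nothing in the real variational problem by itself excludes complex eigenvalues.

We resolve both points with one quantity. For $m>0$ and $\sigma=s+i\omega$, put
\begin{equation}\label{D}
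D_m(w;\sigma)=
\begin{cases}
\omega^{-1}\im\big[(\sigma+m)F(w;\sigma)\big],&\omega\ne0,\\
\partial_s\big[(s+m)F(w;s)\big],&\omega=0 .
\end{cases}
\end{equation}
Positivity of $D_m$ gives a weighted monotonicity on the real axis and rules out eigenvalues off it. Combining the real and imaginary parts of an energy identity is classical \cite{PS,Ba}, and the factor $\sigma+m$ resembles Popov's multiplier in control theory. What is new is the pair of lower bounds in Section \ref{sec4}. In setting (A), we let $m$ depend on $w$. In setting (B), $D_m$ is not always positive. We show that it is positive whenever $F(\cdot\,;s)\ge0$, by using test functions that contain the same boundary layers as the worst $w$.

\section{A family of modified variational problems}

\subsection{Growing mode ansatz and the frozen energy}

We look for solutions proportional to $e^{\sigma t}$ with $\re\sigma\ge0$. The last four equations of \eqref{lin} then have the unique solution
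\begin{equation}\label{elim}
\begin{gathered}
\theta=(A_\theta+P\sigma)^{-1}w,\qquad h=(A_h+P_m\sigma)^{-1}w',\\
\zeta_n=-\frac{n\pi\hat w_n}{Z_n(\sigma)},\qquad \hat j_n=\frac{n\pi\zeta_n}{d_n+P_m\sigma},\qquad Z_n(\sigma)=d_n+\sigma+\frac{Qn^2\pi^2}{d_n+P_m\sigma},
\end{gathered}
\end{equation}
with $\hat j_0=0$. Note that $\re Z_n\ge d_n$. For $w\in W$ define
\begin{align}
\Theta(w;\sigma)&=\ip{(A_\theta+P\sigma)^{-1}w}{w},\notag\\
M(w;\sigma)&=Q\ip{A_h(A_h+P_m\sigma)^{-1}w'}{w'}+T\sum_{n\ge1}\frac{n^2\pi^2}{Z_n(\sigma)}|\hat w_n|^2,\label{M}\\
E(w;\sigma)&=\|Aw\|^2+M(w;\sigma)-Ra^2\Theta(w;\sigma),\notag\\
F(w;\sigma)&=E(w;\sigma)+\sigma\J(w).\notag
\end{align}
As bounded forms on $H_0^1$, both $\Theta$ and $M$ are analytic in $\sigma$ near the closed right half-plane. For real $s\ge0$ they are Hermitian and nonnegative. By \eqref{wallprop},
\begin{equation}\label{Thetabound}
\Theta(w;s)\le\Theta(w;0)=\sup_f\big\{2\re\ip wf-\mathfrak a(f)\big\}\le a^{-2}\|w\|^2 .
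\end{equation}

\begin{lem}\label{reduce}
For $\re\sigma\ge0$, the map $U\mapsto w$ is an isomorphism of $\ker(L-\sigma)$ onto
\[
\mathcal N_\sigma=\{w\in W:\ F(w,\varphi;\sigma)=0\text{ for all }\varphi\in W\}.
\]
A real eigenvalue $\mu\ge0$ is semisimple if $\partial_sF(w;\mu)\ne0$ for all nonzero $w\in\mathcal N_\mu$.
\end{lem}

\begin{proof}
For the first assertion, insert \eqref{elim} into the weak form of the first equation of \eqref{lin}.

Suppose that $LU=\mu U$, $U\ne0$, and $(L-\mu)\tilde U=U$. For $s>\mu$, the vector $U_s=U+(s-\mu)\tilde U$ satisfies $(L-s)U_s=-(s-\mu)^2\tilde U$. For given $w$, the last four equations form a coercive system, uniformly in $s\ge0$. So the last four components of $U_s$ differ by $O((s-\mu)^2)$ in $\mathcal V$ from those that \eqref{elim} assigns to its first component. The first equation now gives
\[
F(w+(s-\mu)\tilde w,w;s)=O((s-\mu)^2).
\]
Since $F(w;\mu)=0$ and $F(\tilde w,w;\mu)=\overline{F(w,\tilde w;\mu)}=0$, it follows that $\partial_sF(w;\mu)=0$.
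\end{proof}

For $s\ge0$ and $i\ge1$, let
\[
\lambda_i(s)=\inf_{\substack{X\subset W\\ \dim X=i}}\ \max_{w\in X\setminus\{0\}}\frac{E(w;s)}{\J(w)},\qquad \Phi_i(s)=s+\lambda_i(s),
\]
and define the frozen threshold
\[
R_s(a)=\inf_{w\in W\setminus\{0\}}\frac{\|Aw\|^2+s\J(w)+M(w;s)}{a^2\Theta(w;s)} .
\]
By \eqref{Thetabound}, $R_s(a)\ge d_1^2$.

\begin{lem}\label{var}
The following hold for all values of the parameters.
\begin{itemize}
\item[(i)] The infimum defining $\lambda_i(s)$ is attained, and $\dim\mathcal N_s=\#\{i:\Phi_i(s)=0\}$.
\item[(ii)] $\Phi_i$ is continuous on $[0,\infty)$ and tends to $+\infty$ as $s\to\infty$.
\item[(iii)] $\Phi_1(s)$ has the sign of $R_s(a)-R$. In particular, $R_c(a)=R_0(a)$.
\end{itemize}
\end{lem}

\begin{proof}
The form $E(\cdot\,;s)$ is the sum of $\|Aw\|^2$ and a bounded Hermitian form on $(H_0^1,\J)$, and $W$ is compactly embedded in $H_0^1$. Hence it defines a self-adjoint operator with compact resolvent, whose eigenvalues are the $\lambda_i(s)$. This proves (i). The bounded part depends continuously on $s$, and $\lambda_1(s)\ge-R/d_1$ by \eqref{Thetabound}. This proves (ii).

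By definition, $\Phi_1(s)\ge0$ if and only if $R\le R_s(a)$. If $R<R_s(a)$, then $F(w;s)\ge(1-R/R_s(a))\|Aw\|^2$, so $\Phi_1(s)>0$. Conversely, $\Phi_1(s)>0$ persists when $R$ is increased slightly, so it implies $R<R_s(a)$. The last assertion follows from (i) and Lemma \ref{reduce}.
\end{proof}

\subsection{Modified variational problem when $T=0$}

\begin{prop}\label{propA}
Part 1) of Theorem \ref{thmA} holds. Moreover, the number of positive eigenvalues, counted with multiplicity, equals $\#\{i:\lambda_i(0)<0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{keyA} below, for each $w\ne0$ there is $m>0$ such that $D_m(w;\sigma)>0$ on the whole closed right half-plane. Hence $F(w;\sigma)=0$ forces $\omega=0$ and $\partial_sF(w;s)>0$. By Lemma \ref{reduce}, the eigenvalues in that half-plane are real and semisimple.

The function $(s+m)F(w;s)$ is strictly increasing. Thus $F(w;s_1)\le0$ implies $F(w;s)<0$ for $0\le s<s_1$. Applying this on an optimal $i$-dimensional subspace, we see that $\Phi_i(s_1)\le0$ implies $\Phi_i<0$ on $[0,s_1)$. So $\Phi_i$ has no zero if $\lambda_i(0)>0$, and exactly one zero otherwise. That zero is positive if and only if $\lambda_i(0)<0$. Since $\Phi_i\ge\Phi_1$, the zero $\mu(a)$ of $\Phi_1$ is the largest. All the assertions now follow from Lemma \ref{var}.
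\end{proof}

\subsection{Modified variational problem when $T>0$}

\begin{prop}\label{propB}
Part 1) of Theorem \ref{thmB} holds. For $R\ge R_c(a)$, the rate $\mu(a)$ is the unique solution $s\ge0$ of $s=-\lambda_1(s)$.
\end{prop}

\begin{proof}
Let $m=d_1/P$. Proposition \ref{keyB} below states that
\begin{equation}\label{impl}
\Phi_1(s)\ge0\quad\Longrightarrow\quad D_m(w;s+i\omega)\ge m\J(w)\quad\text{for all }w\in W,\ \omega\in\mathbb R .
\end{equation}

{\bf Step 1}: We show that $\Phi_1(s_0)\ge0$ implies $\Phi_1>0$ on $(s_0,\infty)$. Near $s_0$, the second derivative of $(s+m)F(w;s)$ is bounded by $C\J(w)$. By \eqref{impl} and Taylor's formula, for $s$ slightly larger than $s_0$,
\[
(s+m)F(w;s)\ge\big(m(s-s_0)-C(s-s_0)^2\big)\J(w).
\]
So $\Phi_1>0$ just to the right of $s_0$. Suppose that $\Phi_1$ has a first zero $s_1>s_0$, and let $w$ be a minimizer at $s_1$. Then $F(w;s_1)=0$, and \eqref{impl} gives $\partial_sF(w;s_1)>0$. Hence $\Phi_1<0$ just to the left of $s_1$, a contradiction.

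{\bf Step 2}: By Step 1 and Lemma \ref{var}, $\Phi_1>0$ on $[0,\infty)$ if $R<R_c(a)$. If $R\ge R_c(a)$, then $\Phi_1$ has exactly one zero $\mu(a)$, and it is positive beyond that zero. The zero is an eigenvalue, and it equals $0$ exactly when $R=R_c(a)$. It is semisimple by \eqref{impl} and Lemma \ref{reduce}.

{\bf Step 3}: Let $\sigma=s+i\omega$ be an eigenvalue with $s\ge\mu(a)$. Then $\Phi_1(s)\ge0$, and $F(w;\sigma)=0$ for some $w\ne0$. By \eqref{impl}, $\omega=0$. Consequently $\Phi_1(s)=0$, which means that $R\ge R_c(a)$ and $\sigma=\mu(a)$.
\end{proof}

\subsection{Oscillatory modes}

The frozen thresholds also detect overstability. We first record an energy inequality. If $4R\le a^4$, then by \eqref{wallprop},
\[
2Ra^2|\ip\theta w|\le\tfrac12a^4\|w\|^2+2R^2\int_0^1|\theta|^2dz\le\tfrac12\G(U).
\]
So in this case the solutions of \eqref{lin} satisfy
\begin{equation}\label{decay}
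\frac d{dt}\E(U)\le-\G(U)\le-c\,\E(U).
\end{equation}
Here $c>0$ is uniform for $a$ bounded away from zero, because a wall operator is bounded below by $a^2\inf c_1/\sup c_0$.

\begin{lem}\label{cross}
Suppose that $R_s(a)<R'<R_0(a)$ for some $s>0$. Then there is a positive eigenvalue at $R=R'$, and there is a nonzero purely imaginary eigenvalue at some $R\in(0,R')$. In setting (B), the same holds if both thresholds are computed over odd functions only.
\end{lem}

\begin{proof}
At $R=R'$ we have $\Phi_1(s)<0$. So $\Phi_1$ has a zero in $(s,\infty)$, which is an eigenvalue. For small $R$, all eigenvalues have negative real part by \eqref{decay}.

Let $R$ vary in a compact subinterval of $(0,\infty)$. The norms on $\mathcal H$ are uniformly equivalent, $L$ changes by a bounded operator proportional to the change of $R$, and the spectrum stays in a fixed sector. Hence the finitely many eigenvalues in $\re\sigma>-1$ stay bounded and move continuously \cite[Section IV.3.5]{Ka}. One of them must lie on the imaginary axis at some $R<R'$. It is not zero, since $R<R_0(a)$.

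In setting (B), $F$ does not couple even and odd functions, and $L$ preserves the subspace where $w,\theta,j$ are odd and $h,\zeta$ are even. The argument therefore applies in this subspace.
\end{proof}

\begin{prop}
Part 2) of Theorem \ref{thmA} and parts 2) and 3) of Theorem \ref{thmB} hold.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(0,1)$ with $\|\varphi\|=1$, put $q_1=\|\varphi'\|^2$ and $q_2=\|\varphi''\|^2/q_1$. We can make $q_1$ as close to $\pi^2$ as we wish. By \eqref{wallprop}, the spectral measure of $\varphi$ for $A_\theta$ has mean $q_1+a^2$. Jensen's inequality gives
\begin{equation}\label{jensen}
a^2\Theta(\varphi;a^2)\ge\frac{a^2}{q_1+(1+P)a^2}.
\end{equation}

{\bf Case I: setting (A) with $P<P_m$.} We have $M(w;0)=Q\|w'\|^2$. So \eqref{Thetabound} gives $R_0(a')\ge\pi^2Q$ for every $a'$. Jensen's inequality for the concave function $\xi/(\xi+P_ma^2)$ gives
\[
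M(\varphi;a^2)\le Qq_1\frac{q_2+a^2}{q_2+(1+P_m)a^2}.
\]
Together with \eqref{jensen}, this yields $R_{a^2}(a)\le C(a)+q(a)Q$. Here $C(a)$ and $q(a)$ do not depend on $Q$, and $q(a)\to q_1(1+P)/(1+P_m)$ as $a\to\infty$. Choose $\varphi$, and then $a$, so that $q(a)<\pi^2$. For large $Q$, Lemma \ref{cross} applies with some $R'<\pi^2Q$.

{\bf Case II: setting (B) with $Q=0$ and $P<1$.} Let $T=\tau a^6$ with $\tau$ fixed. Since $M(\varphi;a^2)\le Tq_1/(2a^2)$, \eqref{jensen} gives
\[
\limsup_{a\to\infty}a^{-4}R_{a^2}(a)\le(1+P)\Big(2+\frac{\tau q_1}2\Big).
\]
Choose $\varphi$, and then $\tau$, so that the right side is less than $\tau\pi^2$. On the other hand, by \eqref{Thetabound},
\[
a^{-4}R_0(a)\ge\inf_{w\in W,\ \|w\|=1}\ \sum_{n\ge0}y_n(a)|\hat w_n|^2,\qquad y_n(a)=\frac{d_n^2}{a^4}+\frac{\tau a^2n^2\pi^2}{d_n}.
\]
As $a\to\infty$, $y_n(a)\to1+\tau n^2\pi^2$. The inequality $X+Y\ge X^{1/3}Y^{2/3}$ gives $y_n(a)\ge(\tau n^2\pi^2)^{2/3}$ for all $a$.

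Take a sequence $a\to\infty$ and normalized functions in $W$ for which the sums stay bounded. Since $\sum n^{-4/3}<\infty$, the tails of $\sum|\hat w_n|$ are uniformly small. So a subsequence converges uniformly to a function $w$ with $\|w\|=1$ and $w(0)=w(1)=0$. By Fatou's lemma, $w\in H^1$ and the lower limit of the sums is at least $1+\tau\|w'\|^2\ge1+\tau\pi^2$. Thus $R_{a^2}(a)<R_0(a)$ for large $a$, and Lemma \ref{cross} applies.

{\bf Case III: setting (B) with $Q=0$ and $1\le P<d_2/d_1$.} An odd function has $\hat w_0=w_1=0$. Hence $M(w;0)\ge T\pi^2\|w\|^2/d_1$ and $\Theta(w;0)\le\|w\|^2/d_2$. In the odd class we therefore have
\[
a^2R_0(a)\ge T\pi^2d_2/d_1 .
\]
The forms $M/T$ and $\Theta$ do not depend on $T$, and they extend continuously to $L^2$. For $\chi=\cos\pi z$, the quotient $M(\chi;s)/(T\Theta(\chi;s))$ tends to $P\pi^2$ as $s\to\infty$. So we can fix $s$ and an odd $\varphi\in C_c^\infty(0,1)$ for which this quotient is less than $\pi^2d_2/d_1$. For large $T$ we get $R_s(a)<R_0(a)$ in the odd class, and Lemma \ref{cross} applies. By Proposition \ref{propB}, the resulting value of $R$ exceeds $R_c(a)$.
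\end{proof}

\section{Lower bound of the quantity $D_m$ in \eqref{D}}\label{sec4}

Throughout this section $\sigma=s+i\omega$ with $s\ge0$. The value of $D_m$ at $\omega=0$ is its limit as $\omega\to0$, so we may assume that $\omega\ne0$. For $\xi,p>0$ we have
\begin{equation}\label{imag}
\frac1\omega\im\frac{\sigma+m}{\xi+p\sigma}=\frac{\xi-pm}{|\xi+p\sigma|^2},\qquad \frac1\omega\im\big[(\sigma+m)\sigma\big]=2s+m .
\end{equation}

\begin{prop}\label{keyA}
In setting (A), let $P\ge P_m$ and $w\in W\setminus\{0\}$. Put $\delta=\J(w)/\|w\|^2$ and $m=\delta/P$. Then $D_m(w;\sigma)\ge\|Aw\|^2$.
\end{prop}

\begin{proof}
By \eqref{imag}, the spectral theorem and $P_mm\le\delta$,
\begin{equation}\label{DA}
D_m(w;\sigma)\ge\|Aw\|^2+Q\Big\langle\frac{A_h(A_h-\delta)}{|A_h+P_m\sigma|^2}w',w'\Big\rangle-Ra^2\Big\langle\frac{A_\theta-\delta}{|A_\theta+P\sigma|^2}w,w\Big\rangle .
\end{equation}
The function $|\xi+P\sigma|^{-2}$ decreases on $\xi>0$. Hence
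\[
\frac{\xi-\delta}{|\xi+P\sigma|^2}\le\frac{\xi-\delta}{|\delta+P\sigma|^2}.
\]
By \eqref{wallprop}, the last bracket in \eqref{DA} is thus at most $|\delta+P\sigma|^{-2}(\J(w)-\delta\|w\|^2)=0$.

The function $\xi^2|\xi+P_m\sigma|^{-2}=|1+P_m\sigma/\xi|^{-2}$ increases on $\xi>0$. Hence
\[
\frac{\xi(\xi-\delta)}{|\xi+P_m\sigma|^2}\ge\frac{\delta^2}{|\delta+P_m\sigma|^2}\Big(1-\frac\delta\xi\Big),
\]
and it remains to prove that $\|w'\|^2\ge\delta\ip{A_h^{-1}w'}{w'}$. Since $w$ vanishes at both walls, $w'$ has mean zero and cosine coefficients $n\pi w_n$. By \eqref{wallprop},
\[
\ip{A_h^{-1}w'}{w'}=\sup_f\big\{2\re\ip{w'}f-\mathfrak a(f)\big\}\le\sup_{f\in H^1(0,1)}\big\{2\re\ip{w'}f-\J(f)\big\}=\sum_{n\ge1}\frac{n^2\pi^2}{d_n}|w_n|^2 .
\]
Finally, $1-a^2/\xi$ is increasing, and so
\[
\|w'\|^2-\delta\ip{A_h^{-1}w'}{w'}\ge\sum_{n\ge1}\Big(1-\frac{a^2}{d_n}\Big)(d_n-\delta)|w_n|^2\ge\Big(1-\frac{a^2}\delta\Big)\sum_{n\ge1}(d_n-\delta)|w_n|^2=0 .\qedhere
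\]
\end{proof}

We turn to setting (B), with $P\ge\max(1,P_m)$. If $Q=0$, then $P_m$ does not occur in the problem, and we take $P_m=1$. Put $r=P_ms$ and
\[
v_n=d_n(d_n+s),\qquad \rho_n=\frac{(d_1+Ps)x_n}{|d_n+P\sigma|^2},\qquad t_n=\frac{n^2\pi^2x_n}{|d_n+P\sigma|^2}.
\]
For $n\ge2$, put
\begin{align*}
M_n&=\frac{Qn^2\pi^2d_n}{d_n+r}+T\Big(\frac{d_n+s}{n^2\pi^2}+\frac Q{d_n+r}\Big)^{-1},\\
N_n&=\frac{Qn^2\pi^2d_nx_n}{|d_n+P_m\sigma|^2}+T\Big(\frac{|d_n+\sigma|^2}{n^2\pi^2x_n}+\frac Q{d_n+r}\Big)^{-1}.
\end{align*}
The operators $A_\theta$ and $A_h$ are now diagonal in the sine basis, and $w'$ has sine coefficients $-n\pi\hat w_n$. So by \eqref{M}, the form $M(w;s)$ is diagonal in the $\hat w_n$, and $M_n$ is its $n$-th coefficient. The numbers $N_n$ will bound from below the contribution of $M$ to $D_m$.

\begin{lem}\label{weights}
For $2\le l\le n$ we have
\[
\rho_n\le\tfrac14,\qquad t_n\le1,\qquad \rho_nM_2\le N_n,\qquad t_nM_l\le N_n .
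\]
\end{lem}

\begin{proof}
The first two bounds follow from $|d_n+P\sigma|\ge x_n+(d_1+Ps)\ge n^2\pi^2$. We prove the other two separately for the two summands of $M_n$ and $N_n$.

The first summand of $M_n$ increases with $n$. So for the first summands it is enough to show that
\[
\max(\rho_n,t_n)\le\frac{x_n(d_n+Ps)}{|d_n+P\sigma|^2}\le\frac{x_n(d_n+r)}{|d_n+P_m\sigma|^2}.
\]
The left inequality is clear. The right one holds because $P\ge P_m$ and
\[
\frac{|d_n+p\sigma|^2}{d_n+ps}=d_n+ps+\frac{p^2\omega^2}{d_n+ps}
\]
is nondecreasing in $p>0$.

For the second summands, note that $\rho_n,t_n\le1$ and that $Q/(d_n+r)$ is nonincreasing in $n$. So it is enough to show that
\begin{equation}\label{two}
t_n\frac{|d_n+\sigma|^2}{n^2\pi^2x_n}\le\frac{d_l+s}{l^2\pi^2},\qquad \rho_n\frac{|d_n+\sigma|^2}{n^2\pi^2x_n}\le\frac{d_2+s}{4\pi^2}.
\end{equation}
Since $P\ge1$, we have $1/P\le(d_n+s)/(d_n+Ps)\le1$, and therefore
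\[
\frac{|d_n+\sigma|}{|d_n+P\sigma|}\le\frac{d_n+s}{d_n+Ps}\le1 .
\]
This proves the first inequality in \eqref{two}, whose right side is at least $1$. For the second, write $x=x_n$, $y=d_1+s$ and $Y=d_1+Ps\ge y$. We claim that
\[
\rho_n\frac{|d_n+\sigma|^2}{x}\le\frac{Y(x+y)^2}{(x+Y)^2}\le y+\frac x4 .
\]
Only the last step needs proof. If $y\ge x$, then $Y/(x+Y)^2\le y/(x+y)^2$, so the middle term is at most $y$. If $y<x$, the middle term is at most $(x+y)^2/(4x)\le y+x/4$. Dividing by $n^2\pi^2\ge4\pi^2$, we obtain the bound $y/(4\pi^2)+1/4\le(d_2+s)/(4\pi^2)$.
\end{proof}

\begin{prop}\label{keyB}
In setting (B), let $P\ge\max(1,P_m)$ and $m=d_1/P$. If $F(\varphi;s)\ge0$ for all $\varphi\in W$, then $D_m(w;\sigma)\ge(s+m)\J(w)$ for all $w\in W$.
\end{prop}

\begin{proof}
The form $F$ does not couple even and odd functions, so we may assume that $w$ is even or odd. Set
\[
V=\|Aw\|^2+s\J(w)=\sum_{n\ge0}v_n|\hat w_n|^2,\qquad N=\sum_{n\ge2}N_n|\hat w_n|^2,\qquad \Gamma=\frac{Ra^2}{d_1+Ps}.
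\]
For $f\in L^2(0,1)$ define, in terms of the \emph{sine} coefficients,
\begin{equation}\label{K}
\K(f)=\sum_{n\ge2}\rho_n|f_n|^2\le\tfrac14\big(\|f\|^2-|f_1|^2\big).
\end{equation}

{\bf Step 1: Reduction.} By \eqref{imag} and $Pm=d_1$, the thermal term of $F$ contributes $-\Gamma\K(w)$ to $D_m$. Since $P_mm\le d_1$, the first term in \eqref{M} contributes at least
\[
\sum_{n\ge2}\frac{Qn^2\pi^2d_nx_n}{|d_n+P_m\sigma|^2}|\hat w_n|^2 .
\]
For the second term in \eqref{M}, we use $m\le d_1$ to get, for $n\ge1$,
\begin{equation}\label{Zim}
\frac{|Z_n|^2}\omega\im\frac{\sigma+m}{Z_n}=d_n-m+\frac{Qn^2\pi^2(d_n+2r+P_mm)}{|d_n+P_m\sigma|^2}\ge x_n+\frac{Qn^2\pi^2(d_n+r)}{|d_n+P_m\sigma|^2}\ge0 .
\end{equation}
For $n\ge2$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{Zabs}
|Z_n|^2\le\Big(x_n+\frac{Qn^2\pi^2(d_n+r)}{|d_n+P_m\sigma|^2}\Big)\Big(\frac{|d_n+\sigma|^2}{x_n}+\frac{Qn^2\pi^2}{d_n+r}\Big).
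\end{equation}
By \eqref{Zim} and \eqref{Zabs}, the whole of $M$ contributes at least $N$. Hence
\[
D_m(w;\sigma)\ge(s+m)\J(w)+V+N-\Gamma\K(w),
\]
and we have to prove that
\begin{equation}\label{goal}
\Gamma\K(w)\le V+N .
\end{equation}

{\bf Step 2: Two upper bounds for $\Gamma$.} Let $p_2,p_4,\dots$ be nonnegative numbers with sum $1$, finitely many of them nonzero. The function $\varphi=1-\sum p_n\cos n\pi z$ belongs to $W$, and its first sine coefficient is
\[
\varphi_1=\frac{2\sqrt2}\pi\Big(1+\sum\frac{p_n}{n^2-1}\Big).
\]
Since $Ra^2\Theta(\varphi;s)\ge\Gamma\varphi_1^2$, the hypothesis $F(\varphi;s)\ge0$ gives
\[
\Gamma\varphi_1^2\le v_0+\frac12\sum p_n^2(v_n+M_n).
\]
First take $p_2=1$, so that $\varphi_1^2=128/(9\pi^2)$. Next take $p_n$ proportional to $(v_n+M_n)^{-1}$ up to a cutoff, use $\varphi_1^2\ge8/\pi^2$, and let the cutoff tend to infinity. With
\[
\Gamma_1=\Big(\Gamma-\frac{\pi^2}8v_0\Big)_+,\qquad S=\sum_{n=2,4,\dots}\frac1{v_n+M_n},
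\]
these two choices yield
\begin{equation}\label{Gamma}
\Gamma_1\le\frac{9\pi^2}{256}(v_2+M_2),\qquad \Gamma_1\le\frac{\pi^2}{16S}.
\end{equation}

{\bf Step 3: The interior part of $w$.} Let $\psi$ solve $(A+P\sigma)\psi=w$ with $\psi'(0)=\psi'(1)=0$. Then $\hat\psi_n=\hat w_n/(d_n+P\sigma)$, and $\psi$ has the parity of $w$. Let $\chi=1$ if $w$ is even and $\chi=\cos\pi z$ if $w$ is odd. The function $f=\psi-\psi(0)\chi$ vanishes at both walls. Since $A\chi$ is a multiple of $\chi$, we can write
\begin{equation}\label{split}
w=(A+P\sigma)f+\gamma\chi .
\end{equation}
Evaluation at $z=0$ shows that $\gamma=f''(0)$.

The sine coefficients of $(A+P\sigma)f$ are $(d_n+P\sigma)f_n$. Hence
\[
\K\big((A+P\sigma)f\big)=(d_1+Ps)\big(\|f'\|^2-\pi^2\|f\|^2\big)=(d_1+Ps)\sum_{n\ge0}x_n|\hat f_n|^2\le\sum_{n\ge2}\rho_n|\hat w_n|^2 .
\]
In the last step we used $x_0<0=x_1$ and $\hat f_n=\hat\psi_n$ for $n\ge2$. Lemma \ref{weights} gives $\rho_n(v_2+M_2)\le v_n/4+N_n$. So by the first bound in \eqref{Gamma},
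\begin{equation}\label{bulk}
\Gamma_1\K\big((A+P\sigma)f\big)\le\Big(\frac{3\pi}{16}\Big)^2\Big(\frac V4+N\Big).
\end{equation}

{\bf Step 4: The boundary part of $w$.} The cosine series of $\psi''$ converges absolutely, because that of $w$ does. If $w$ is odd, then
\[
\gamma=\psi''(0)+\pi^2\psi(0)=-\sqrt2\sum_{n=3,5,\dots}\frac{x_n\hat w_n}{d_n+P\sigma}.
\]
We have $x_n^2/|d_n+P\sigma|^2\le t_n$. By Lemma \ref{weights}, $t_n(v_{n-1}+M_{n-1})\le v_n+N_n$. The Cauchy--Schwarz inequality therefore gives
\[
|\gamma|^2\le2(V+N)\sum_{n=3,5,\dots}\frac{t_n}{v_n+N_n}\le2S(V+N).
\]
In this case $\K(\chi)\le1/8$ by \eqref{K}.

If $w$ is even, then
\[
\gamma=\psi''(0)=-\sqrt2\sum_{n=2,4,\dots}\frac{n^2\pi^2\hat w_n}{d_n+P\sigma}.
\]
Now $n^4\pi^4/|d_n+P\sigma|^2\le\frac43t_n$ and $t_n(v_n+M_n)\le v_n+N_n$, so $|\gamma|^2\le\frac83S(V+N)$. In this case $\K(\chi)\le\frac14(1-8/\pi^2)<\frac1{20}$.

In both cases $\K(\gamma\chi)\le\frac14S(V+N)$. The sum $S$ cancels against the second bound in \eqref{Gamma}, and we get
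\begin{equation}\label{bdry}
\Gamma_1\K(\gamma\chi)\le\Big(\frac\pi8\Big)^2(V+N).
\end{equation}

{\bf Step 5: Conclusion.} The function $\K^{1/2}$ is a seminorm. By \eqref{split}, \eqref{bulk}, \eqref{bdry} and the Cauchy--Schwarz inequality,
\[
\Gamma_1\K(w)\le\Big(\frac{3\pi}{16}+\frac\pi8\Big)\Big[\frac{3\pi}{16}\Big(\frac V4+N\Big)+\frac\pi8(V+N)\Big]\le\frac{11\pi}{64}V+N,
\]
because $5\pi/16<1$. Also, by \eqref{K},
\[
\frac{\pi^2}8v_0\K(w)\le\frac{\pi^2}{32}v_0\|w\|^2\le\frac{\pi^2}{32}V .
\]
Since $11\pi/64+\pi^2/32<0.85$, adding the last two estimates proves \eqref{goal}.
\end{proof}

This completes the proofs of Theorems \ref{thmA} and \ref{thmB}.

\section{Growth of solutions to the linearized system}

It remains to show that the largest growing mode controls arbitrary solutions. We begin with a single wave number.

\begin{lem}\label{one}
If exchange of stabilities holds at $a$, then $\|e^{tL}\|_{\mathcal H\to\mathcal H}\le C(a)e^{\mu(a)t}$ for $t\ge0$. If also $R<R_c(a)$, this norm decays exponentially.
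\end{lem}

\begin{proof}
An analytic semigroup whose generator has its spectrum in $\re\sigma\le c_*$ is $O(e^{ct})$ for every $c>c_*$ \cite[Section 1.5]{He}. Since $L$ is sectorial with compact resolvent, each right half-plane contains only finitely many eigenvalues. For $R<R_c(a)$, the decay follows at once.

For $R\ge R_c(a)$, decompose $\mathcal H$ by the Riesz projection of $\mu(a)$. On the range of this projection $e^{tL}=e^{\mu(a)t}$, because the eigenvalue is semisimple. On its kernel the spectrum lies in $\re\sigma\le c_*$ for some $c_*<\mu(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $|k|^4\ge4R$, then $R_c(|k|)\ge d_1^2>R$, so $\mu(|k|)=0$. By \eqref{decay}, these modes satisfy $\E(U_k(t))\le e^{-ct}\E(U_k(0))$, with $c>0$ independent of $k$. Only finitely many lattice points remain, so the maximum $\Lambda$ exists. Apply Lemma \ref{one} to each of these points and sum over $k$. This gives \eqref{growth}. If $R<R_c(|k|)$ for all $k$, it gives the same estimate with a negative exponent.
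\end{proof}

\end{document}
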